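\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\text{\rm d}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sS}{\mathcal{S}}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{corollary}[stat]{Corollary}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[stat]{Definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof that the noise excitation index of the stochastic
heat equation is four.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_t u=\frac12\Delta u+\lambda\sigma(u)\dot w$ on a
bounded interval, where $\dot w$ is space-time white noise and $|\sigma(z)|$ is
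comparable to $|z|$. Foondun and Joseph \cite{FJ} proved that the excitation
index of $u$ is $4$, under Dirichlet and under Neumann boundary conditions. We
give a much shorter proof. For the lower bound, which was the difficult half,
we test $u$ against one arch of a sine curve, of width proportional to
$\lambda^{-2}$, and apply the Cauchy--Schwarz and Gronwall inequalities. This
treats all times and both boundary conditions at once. It needs no Gaussian
lower bound on the heat kernel and no singular renewal inequality.\\

\noindent{\it Running Title:} A short proof of noise excitability.
\end{abstract}

\section{Introduction}

This note concerns the growth of the solution to a stochastic heat equation as
the noise becomes strong. Given $L>0$ and a noise level $\lambda>0$, we look at
\begin{equation}\label{eq:dirichlet}
\left|\begin{split}
&\partial_t u_t(x)=\frac12\Delta u_t(x)+\lambda\sigma(u_t(x))\dot w(t,\,x),\\
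&u_t(0)=u_t(L)=0,
\end{split}\right.
\end{equation}
driven by a space-time white noise $\dot w$ on $(0,\,\infty)\times(0,\,L)$. The
initial function $u_0$ is deterministic, measurable, bounded and non-negative,
and it is positive on a set of positive measure. The function
$\sigma:\R\to\R$ is continuous, and for some constants
$0<l_\sigma\le L_\sigma<\infty$,
\begin{equation}\label{sigma}
l_\sigma|z|\le|\sigma(z)|\le L_\sigma|z|\quad\text{for all}\quad z\in\R.
\end{equation}

Let $p(t,\,x,\,y)$ be the heat kernel of $\frac12\Delta$ on $[0,\,L]$ with the
given boundary condition, and put $P_tf(x):=\int_0^Lp(t,\,x,\,y)f(y)\,\d y$.
By a solution we mean a predictable random field such that
\begin{equation}\label{mild}
u_t(x)=P_tu_0(x)+\lambda\int_0^t\int_0^L p(t-s,\,x,\,y)\sigma(u_s(y))\,
w(\d s\,\d y)
\end{equation}
and
\begin{equation}\label{moments}
\sup_{t\in[0,\,T]}\sup_{x\in[0,\,L]}\E|u_t(x)|^2<\infty
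\quad\text{for every}\quad T>0.
\end{equation}
There is exactly one solution when $\sigma$ is Lipschitz; see
\cite[Chapter 3]{Walsh}. Our arguments apply to any solution.

Khoshnevisan and Kim \cite{KK1,KK2} measure the size of $u_t$ by its
{\it energy}
\begin{equation*}
\sE_t(\lambda):=\left(\int_0^L\E|u_t(x)|^2\,\d x\right)^{1/2},
\end{equation*}
and its dependence on $\lambda$ by the following index.

\begin{definition}
The {\it nonlinear noise excitation index} of $u$ at time $t>0$ is
\begin{equation*}
e(t):=\lim_{\lambda\to\infty}\frac{\log\log\sE_t(\lambda)}{\log\lambda},
\end{equation*}
provided that the limit exists.
\end{definition}

For \eqref{eq:dirichlet}, the bounds in \cite{KK1} place the lower and upper
limits of this ratio between $2$ and $4$. Foondun and Joseph \cite{FJ} closed
the gap. We prove their main theorem in the following quantitative form.

\begin{theorem}\label{theo:dirichlet}
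For every $t>0$, the solution to \eqref{eq:dirichlet} has $e(t)=4$. More
precisely,
\begin{equation}\label{rates}
\frac{l_\sigma^4t}{8\pi^2}
\le\liminf_{\lambda\to\infty}\frac{\log\sE_t(\lambda)}{\lambda^4}
\le\limsup_{\lambda\to\infty}\frac{\log\sE_t(\lambda)}{\lambda^4}
\le 8L_\sigma^4t.
\end{equation}
\end{theorem}

The upper bound is already in \cite{KK1}, so the issue is the lower bound. In
\cite{FJ} it is obtained by comparing the Dirichlet kernel with the Gaussian
kernel for short times and away from the boundary, solving a renewal inequality
with a singular kernel, and then shifting time to reach every $t$. Xie
\cite{Xie} obtained bounds of the form \eqref{rates} from a heat kernel lower
bound that is global in time. The extensions to other operators, noises and
domains in \cite{LTF,Nualart,CCL} also rest on lower bounds for the kernel.
The proof given here has two steps.

\begin{enumerate}
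\item We test $u_t$ against the principal Dirichlet eigenfunction of a
subinterval of length $h$, extended by zero. The second moment of the resulting
scalar grows exponentially in time, at a rate of at least
\begin{equation*}
\frac{\lambda^2l_\sigma^2}{h}-\frac{\pi^2}{h^2}.
\end{equation*}
The first term is the gain from the noise, and the second is the loss of heat
through the ends of the subinterval.
\item We maximise over $h$. The best length is of order $\lambda^{-2}$, and the
rate is then of order $\lambda^4$.
\end{enumerate}

The first step is Kaplan's eigenfunction method \cite{Kaplan}, which Bonder and
Groisman \cite{BG} applied to equations with white noise. The closest earlier
argument is that of Khoshnevisan and Kim \cite[Section 2]{KK1}. They carry out
the same computation with the eigenfunctions of the whole interval, and this is
the source of their exponent $2$. What we add is the observation that the
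computation survives, as an inequality, on a subinterval that shrinks with
$\lambda$. Confining Brownian paths to a small ball and optimising its radius
is a familiar way to bound moments of the linear equation from below; see for
instance \cite{HHNT,BCCK}. Our second step is the counterpart of that device.

The boundary condition plays no part in either step, so they also apply to
\begin{equation}\label{eq:neumann}
\left|\begin{split}
&\partial_t u_t(x)=\frac12\Delta u_t(x)+\lambda\sigma(u_t(x))\dot w(t,\,x),\\
&\partial_xu_t(0)=\partial_xu_t(L)=0.
\end{split}\right.
\end{equation}
The assumptions on $u_0$ and $\sigma$ are unchanged, and $p$ in \eqref{mild} is
now the Neumann kernel. For either equation, write
\begin{equation*}
\sI_t(\lambda):=\inf_{x\in[0,\,L]}\E|u_t(x)|^2\quad\text{and}\quad
\sS_t(\lambda):=\sup_{x\in[0,\,L]}\E|u_t(x)|^2.
\end{equation*}
We recover the other two results stated in the introduction of \cite{FJ}.

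\begin{theorem}\label{theo:neumann}
For every $t>0$, the solution to \eqref{eq:neumann} satisfies
\begin{equation*}
\lim_{\lambda\to\infty}\frac{\log\log\sI_t(\lambda)}{\log\lambda}
=\lim_{\lambda\to\infty}\frac{\log\log\sS_t(\lambda)}{\log\lambda}=4.
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor:neumann}
For every $t>0$, the solution to \eqref{eq:neumann} has $e(t)=4$.
\end{corollary}

The note is arranged as follows. Section 2 gives an upper and a lower estimate
for second moments, both valid for either boundary condition. In Section 3 we
choose the subinterval and deduce Theorem \ref{theo:dirichlet}. Theorem
\ref{theo:neumann} and Corollary \ref{cor:neumann} are proved in Section 4.

\section{Second moment estimates}

In this section $u$ solves either \eqref{eq:dirichlet} or \eqref{eq:neumann},
and $\langle\cdot,\,\cdot\rangle$ is the inner product of $L^2[0,\,L]$. The
Dirichlet kernel is
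\begin{equation*}
p(t,\,x,\,y)=\frac2L\sum_{n=1}^\infty e^{-n^2\pi^2t/(2L^2)}
\sin\frac{n\pi x}{L}\,\sin\frac{n\pi y}{L}.
\end{equation*}
For the Neumann kernel, replace the sines by cosines and add $1/L$. We use the
following textbook facts about both kernels. They are smooth for $t>0$,
symmetric in $x$ and $y$, and non-negative. They satisfy
$\partial_tp=\frac12\partial_y^2p$ and $P_t1\le1$. Finally, $P_tf\to f$
pointwise as $t\downarrow0$ if $f$ is continuous with compact support in
$(0,\,L)$.

The only probabilistic input is the Walsh isometry, which turns \eqref{mild}
into
\begin{equation}\label{iso}
\begin{aligned}
\E[u_t(x)&u_t(x')]=P_tu_0(x)\,P_tu_0(x')\\
&+\lambda^2\int_0^t\int_0^Lp(t-s,\,x,\,y)\,p(t-s,\,x',\,y)\,
\E|\sigma(u_s(y))|^2\,\d y\,\d s.
\end{aligned}
\end{equation}

The upper estimate is the weighted norm argument of Foondun and Khoshnevisan
\cite{FK}, as used in \cite{KK1}. We include it to keep the note
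self-contained.

\begin{proposition}\label{prop:upper}
If $4\lambda^2L_\sigma^2\ge1/L$, then for all $t\ge0$,
\begin{equation*}
\sS_t(\lambda)\le2\|u_0\|_\infty^2\exp(16\lambda^4L_\sigma^4t).
\end{equation*}
\end{proposition}

\begin{proof}
By Parseval's identity and comparison of a sum with an integral,
\begin{equation*}
\int_0^Lp^2(r,\,x,\,y)\,\d y
\le\frac1L+\frac2L\sum_{n=1}^\infty e^{-n^2\pi^2r/L^2}
\le\frac1L+\frac1{\sqrt{\pi r}}.
\end{equation*}
Let $\beta:=16\lambda^4L_\sigma^4$, so that $L\sqrt\beta\ge1$. Fix $T>0$ and
let $M:=\sup_{t\le T}e^{-\beta t}\sS_t(\lambda)$, which is finite by
\eqref{moments}. Taking $x'=x$ in \eqref{iso} and using \eqref{sigma}, we get
\begin{equation*}
M\le\|u_0\|_\infty^2+\lambda^2L_\sigma^2M\int_0^\infty e^{-\beta r}
\left(\frac1L+\frac1{\sqrt{\pi r}}\right)\d r.
\end{equation*}
The integral equals $1/(L\beta)+1/\sqrt\beta\le2/\sqrt\beta$. Hence
$M\le\|u_0\|_\infty^2+M/2$, and the claim follows because $T$ is arbitrary.
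\end{proof}

For the lower estimate, take $0<a<a+h<L$ and define
\begin{equation}\label{phi}
\phi(x):=\sin\left(\frac{\pi(x-a)}{h}\right)\mathbf{1}_{[a,\,a+h]}(x)
\quad\text{and}\quad\mu:=\frac{\pi^2}{2h^2}.
\end{equation}
Although $\phi$ is not an eigenfunction on $[0,\,L]$, its two corners have a
favourable sign. This classical fact is the content of the next lemma.

\begin{lemma}\label{lem:arch}
For all $t\ge0$, we have $P_t\phi\ge e^{-\mu t}\phi\ge0$ on $[0,\,L]$.
\end{lemma}

\begin{proof}
On $(a,\,a+h)$ we have $\frac12\phi''=-\mu\phi$. At the two ends $\phi$
vanishes, with one-sided slopes $\pi/h$ and $-\pi/h$. Two integrations by parts
therefore give, for $t>0$,
\begin{equation*}
\begin{aligned}
\partial_tP_t\phi(x)
&=\frac12\int_a^{a+h}\partial_y^2p(t,\,x,\,y)\,\phi(y)\,\d y\\
&=-\mu P_t\phi(x)+\frac{\pi}{2h}\big[p(t,\,x,\,a)+p(t,\,x,\,a+h)\big]
\ge-\mu P_t\phi(x).
\end{aligned}
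\end{equation*}
So $e^{\mu t}P_t\phi(x)$ is non-decreasing in $t$, and it tends to $\phi(x)$ as
$t\downarrow0$.
\end{proof}

\begin{proposition}\label{prop:kaplan}
For all $\lambda>0$ and $t\ge0$,
\begin{equation*}
\E\langle u_t,\,\phi\rangle^2\ge\langle u_0,\,\phi\rangle^2
\exp\left[\left(\frac{\lambda^2l_\sigma^2}{h}-\frac{\pi^2}{h^2}\right)t\right].
\end{equation*}
\end{proposition}

\begin{proof}
Multiply \eqref{iso} by $\phi(x)\phi(x')$ and integrate in $x$ and $x'$.
Fubini's theorem applies by \eqref{moments}, and the symmetry of $p$ gives
\begin{equation*}
\E\langle u_t,\,\phi\rangle^2=\langle u_0,\,P_t\phi\rangle^2
+\lambda^2\int_0^t\int_0^L|P_{t-s}\phi(y)|^2\,\E|\sigma(u_s(y))|^2\,\d y\,\d s.
\end{equation*}
Put $F(t):=e^{2\mu t}\E\langle u_t,\,\phi\rangle^2$. Lemma \ref{lem:arch},
together with $u_0\ge0$ and \eqref{sigma}, shows that
\begin{equation*}
F(t)\ge F(0)+\lambda^2l_\sigma^2\int_0^te^{2\mu s}\,
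\E\int_0^L|\phi(y)u_s(y)|^2\,\d y\,\d s.
\end{equation*}
Since $\phi$ is supported on an interval of length $h$, the Cauchy--Schwarz
inequality gives $\langle u_s,\,\phi\rangle^2\le h\int_0^L|\phi u_s|^2\,\d y$.
Thus
\begin{equation*}
F(t)\ge F(0)+\frac{\lambda^2l_\sigma^2}{h}\int_0^tF(s)\,\d s.
\end{equation*}
As $F\ge0$, iterating this inequality yields
$F(t)\ge F(0)\exp(\lambda^2l_\sigma^2t/h)$, which is the claim.
\end{proof}

\section{The Dirichlet problem}

It remains to choose $a$ and $h$. The choice is the same for both boundary
conditions, so we state the outcome for both.

\begin{proposition}\label{prop:lower}
Let $u$ solve \eqref{eq:dirichlet} or \eqref{eq:neumann}. There are constants
$c,\,\lambda_0>0$ such that for all $\lambda\ge\lambda_0$ and all $t\ge0$,
\begin{equation*}
\sE_t^2(\lambda)\ge\frac{c}{\lambda^2}
\exp\left(\frac{\lambda^4l_\sigma^4t}{4\pi^2}\right).
\end{equation*}
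\end{proposition}

\begin{proof}
Almost every point is a Lebesgue point of $u_0$, so we can fix one,
$a\in(0,\,L)$, with $u_0(a)>0$. Let $\phi$ be as in \eqref{phi} with
\begin{equation*}
h:=\frac{2\pi^2}{\lambda^2l_\sigma^2},\quad\text{so that}\quad
\frac{\lambda^2l_\sigma^2}{h}-\frac{\pi^2}{h^2}
=\frac{\lambda^4l_\sigma^4}{4\pi^2}.
\end{equation*}
As $\lambda\to\infty$ we have $h\to0$ and
\begin{equation*}
\left|\langle u_0,\,\phi\rangle-\frac{2h}{\pi}u_0(a)\right|
\le\int_a^{a+h}|u_0(x)-u_0(a)|\,\d x=o(h).
\end{equation*}
Hence $a+h<L$ and $\langle u_0,\,\phi\rangle\ge hu_0(a)/2$ once $\lambda$ is
large enough. Since $\langle\phi,\,\phi\rangle=h/2$, the Cauchy--Schwarz
inequality and Proposition \ref{prop:kaplan} now give
\begin{equation*}
\sE_t^2(\lambda)\ge\frac2h\,\E\langle u_t,\,\phi\rangle^2
\ge\frac{h\,u_0(a)^2}{2}\exp\left(\frac{\lambda^4l_\sigma^4t}{4\pi^2}\right).
\end{equation*}
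This is the stated bound, with $c=\pi^2u_0(a)^2/l_\sigma^2$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:dirichlet}}

Because $\sE_t^2(\lambda)\le L\,\sS_t(\lambda)$, Propositions \ref{prop:upper}
and \ref{prop:lower} show that for all large $\lambda$,
\begin{equation*}
\frac{c}{\lambda^2}\exp\left(\frac{\lambda^4l_\sigma^4t}{4\pi^2}\right)
\le\sE_t^2(\lambda)\le2L\|u_0\|_\infty^2\exp(16\lambda^4L_\sigma^4t).
\end{equation*}
Taking logarithms gives \eqref{rates}. For $t>0$ it follows that
$\log\log\sE_t(\lambda)=4\log\lambda+O(1)$, and so $e(t)=4$. \qed

\section{The Neumann problem}

To pass from the energy to a pointwise bound we need one more standard fact:
the Neumann kernel is strictly positive on $(0,\,\infty)\times[0,\,L]^2$.
Indeed, the method of images writes it as a sum of Gaussian densities.

\subsection{Proof of Theorem \ref{theo:neumann}}

Fix $t>0$, and let $\kappa>0$ be the minimum of $p$ on the compact set
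$[t/4,\,t/2]\times[0,\,L]^2$. It does not depend on $\lambda$. In \eqref{iso},
take $x'=x$ and keep only the part of the integral where
$s\in[t/2,\,3t/4]$. By \eqref{sigma} and Proposition \ref{prop:lower}, for
$\lambda\ge\lambda_0$,
\begin{equation*}
\sI_t(\lambda)\ge\lambda^2l_\sigma^2\kappa^2\int_{t/2}^{3t/4}
\sE_s^2(\lambda)\,\d s
\ge\frac{c\,l_\sigma^2\kappa^2t}{4}
\exp\left(\frac{\lambda^4l_\sigma^4t}{8\pi^2}\right).
\end{equation*}
On the other hand, Proposition \ref{prop:upper} gives
$\sI_t(\lambda)\le\sS_t(\lambda)\le2\|u_0\|_\infty^2
\exp(16\lambda^4L_\sigma^4t)$ for large $\lambda$. Therefore
$\log\log\sI_t(\lambda)$ and $\log\log\sS_t(\lambda)$ are both
$4\log\lambda+O(1)$. \qed

\subsection{Proof of Corollary \ref{cor:neumann}}

Apply Theorem \ref{theo:neumann} to the inequalities
$L\,\sI_t(\lambda)\le\sE_t^2(\lambda)\le L\,\sS_t(\lambda)$. \qed

\end{document}
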